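\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}\newcommand{\tJ}{\widetilde{\mathcal J}}
\newcommand{\sfP}{\mathsf P}\newcommand{\sfQ}{\mathsf Q}
\newcommand{\pp}{\mathsf p}\newcommand{\mm}{\mathsf m}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}\newcommand{\dd}{\delta}

\title{Opposite filtrations without the shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kivinen proved that the gap and perverse filtrations are opposite on the
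cohomology of every parabolic compactified Jacobian of $y^n=x^m$, for $m$ and
$n$ coprime. We give a simpler proof. It uses neither the rational shuffle
theorem nor Mitchell's theorem on the affine Grassmannian. In place of an
identity of characters it needs a single average over the cells of an affine
paving, which we compute by an elementary argument about random walks.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The conjecture of Oblomkov, Rasmussen and Shende \cite{ORS} compares the
Hilbert schemes of a plane curve germ with the Khovanov--Rozansky homology of
its link. For the germs $y^n=x^m$ with $\gcd(m,n)=1$, Kivinen and Trinh
\cite{KT} proved the analogous statement for Quot schemes of the
normalization. Each family of schemes is governed by a filtration on the
cohomology of the compactified Jacobian: the perverse filtration for Hilbert
schemes, and the gap filtration for Quot schemes. Kivinen \cite{Kiv} recently
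showed that these filtrations are opposite, and we refer to his paper for the
applications to the conjectures of \cite{ORS,KT}. The purpose of this note is
to give a simpler proof of his theorem.

Put $S=\C[[\varpi]]$, $x=\varpi^n$, $y=\varpi^m$ and
$R=\C[[\varpi^n,\varpi^m]]$, so that $\dd:=\dim S/R=(m-1)(n-1)/2$. A
\emph{lattice} is a nonzero finitely generated $R$-submodule of
$\C((\varpi))$. For a composition $\nu=(\nu_1,\dots,\nu_\ell)$ of $n$, the
parabolic compactified Jacobian $\J^\nu$ is the projective variety of chains
of lattices
\[
 M=M_0\supset M_1\supset\dots\supset M_\ell=xM,\qquad
 \dim M_{i-1}/M_i=\nu_i,
\]
where $M$ has index $\dd$ relative to $S$. We abbreviate $\J^{(n)}$ to $\J$
and $\J^{(1,\dots,1)}$ to $\tJ$. The \emph{gap} of a chain is
$c(M)=\dim SM/M$, and $\J^\nu_{\le r}$ is the closed locus $c\le r$. The
decreasing gap filtration is
\[
 \sfQ^{>r}H^*(\J^\nu)=\ker\bigl(H^*(\J^\nu)\to H^*(\J^\nu_{\le r})\bigr),
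 \qquad \gr^\sfQ_r=\sfQ^{>r-1}/\sfQ^{>r},
\]
where cohomology has complex coefficients. As in \cite{Kiv}, we write
$\sfP_{\le p}$ for the perverse filtration coming from the parabolic Hitchin
fibration \cite[Definition 8.5.1]{OY16}, indexed so that the unit has
perverse degree $0$. It is stable under the Springer action of $S_n$ on
$H^*(\tJ)$, and on $H^*(\J^\nu)$ it is obtained by taking invariants under the
Young subgroup $S_\nu$.

\begin{thm}[Kivinen]\label{thm:main}
For every composition $\nu$ of $n$ and all $j,k\in\Z$,
\begin{equation}\label{eq:main}
 H^{2k}(\J^\nu)=\sfP_{\le k+j}H^{2k}(\J^\nu)\oplus\sfQ^{>j}H^{2k}(\J^\nu),
 \qquad H^{\mathrm{odd}}(\J^\nu)=0.
\end{equation}
Consequently there are canonical isomorphisms
\[
 \gr^\sfP_{k+j}H^{2k}(\J^\nu)\cong
 \sfP_{\le k+j}H^{2k}(\J^\nu)\cap\sfQ^{>j-1}H^{2k}(\J^\nu)
 \cong\gr^\sfQ_jH^{2k}(\J^\nu).
\]
\end{thm}

The proof in \cite{Kiv} has two steps. The first shows that
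$\sfP_{\le k+r}H^{2k}(\tJ)$ surjects onto $H^{2k}(\tJ_{\le r})$. It uses the
convolution product on the homology of the affine Grassmannian and Mitchell's
theorem \cite{Mit}. The second shows that these surjections are bijective by
matching two characters. One is computed by Berest--Etingof--Ginzburg
\cite{BEG}. The other requires Hikita's formula \cite{Hik}, an involution from
\cite{KT}, Mellit's rational shuffle theorem \cite{Mel}, and the
specialization at $t=1/q$ from \cite{GLWX}.

We keep the two steps but use none of these results. For the first, it is
enough that a symmetric polynomial in $r$ variables is a linear combination of
products of at most $r$ power sums. For the second, the surjections give
inequalities that all point the same way, so it is enough to compare the
\emph{means} of the two characters. The mean perverse degree is $\dd$ by hard
Lefschetz. The other mean is that of dimension plus gap over the cells of
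$\tJ$, and we show directly that it is $\dd$ too. The equality of characters
then comes out as a corollary.

We still rely, as \cite{Kiv} does, on the affine paving, on Springer theory,
and on two results of Oblomkov--Yun about tautological classes. We do not use
the recent multiplicative splitting of $\sfP$ on $H^*(\J)$ due to
Maulik--Shen--Yin \cite{MSY}.

\subsection*{Attribution and AI disclosure}
The plan of proving a surjection and then counting is Kivinen's, as is the
idea of filtering $S/xM$ in two ways in Lemma~\ref{lem:surj}.
Lemma~\ref{lem:kac} is a formula of Kac \cite{Kac} (see also \cite{Spi}), and
the proof we include is classical. The statement of Lemma~\ref{lem:mean} says
that area and dinv have the same mean on rational parking functions. It also
follows from the bijectivity of the Pak--Stanley map, conjectured in
\cite{GMV} and proved in \cite{MTW}, which our proof does not need. Reading
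the dimension of a cell as a sum of ranks comes from those two papers, and our
encoding by words is a version of Pollak's circular argument for parking
functions. This note was written by an AI system.

\section{The proof of the main theorem}

We work with full flags until the last step.

\subsection{Cells and tautological classes}
Let $M\in\J$ and write $SM=\varpi^vS$, so that $v+c(M)=\dd$. If $g\in M$ has
valuation $v$, then $c(M)\le\dim gS/gR=\dd$. Hence
\begin{equation}\label{eq:gap}
 M\subseteq S,\qquad\text{and}\qquad
 c(M)\le r\iff M\subseteq\varpi^{\dd-r}S.
\end{equation}
Let $V$ be the vector bundle on $\tJ$ with fiber $S/M$, and let
$\pp_i=i!\,\ch_i(V)$ be the $i$th power sum of its Chern roots. Let $\xi_j$ be
the first Chern class of the line bundle $M_{j-1}/M_j$. These bundles are
equivariant for the torus $T=\C^\times$ that rescales $\varpi$. We write
$\pp_i^T,\xi_j^T$ for the equivariant classes, and $\eps$ for the equivariant
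Chern class of the character $\C\varpi$.

A \emph{semimodule} is a nonempty subset of $\Z$ that is bounded below and
stable under adding $m$ and $n$. The valuations of the nonzero elements of a
lattice form a semimodule. Let $\Sigma$ be the finite set of chains of
semimodules
\[
 \Delta_0\supset\Delta_1\supset\dots\supset\Delta_n=\Delta_0+n,\qquad
 \Delta_{j-1}\setminus\Delta_j=\{u_j\},
\]
taken up to simultaneous translation. For $\sigma\in\Sigma$ put
\[
 c(\sigma)=\#\{a\notin\Delta_0:a>\min\Delta_0\},\qquad
 d_j(\sigma)=\#\{a\in\Delta_j:u_j-m<a<u_j\},
\]
and $d=d_1+\dots+d_n$. We use the following four known facts.

\begin{enumerate}
\item[(A)] \emph{Paving} (\cite{LS,GKM}, \cite[Theorem 1.5]{GMV}).
The points of $\tJ$ with chain of valuations $\sigma\in\Sigma$ form an affine
space of dimension $d(\sigma)$, and these cells pave $\tJ$.

\item[(B)] \emph{Generation} (\cite[Theorem 1.2.1]{OY17}).
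The ring $H^*(\tJ)$ is generated by the $\pp_i$, $i\ge1$, and
$\xi_1,\dots,\xi_n$.

\item[(C)] \emph{Chern degree bounds perversity}
(\cite[Proposition 8.5.4]{OY16}; see \cite[\S5.3]{OY17} for the passage to
ordinary cohomology).
Let $\gamma\in H_T^*(\tJ)$. Suppose that for some $a\ge0$ the class
$\eps^a\gamma$ is a polynomial of degree at most $p$ in the $\xi_j^T$, with
coefficients in $\C[\eps]$. Then the image of $\gamma$ in $H^*(\tJ)$ lies in
$\sfP_{\le p}$.

\item[(D)] \emph{Symmetry.}
For all $i$ we have
$\dim\gr^\sfP_{\dd-i}H^*(\tJ)=\dim\gr^\sfP_{\dd+i}H^*(\tJ)$.
This is the relative hard Lefschetz theorem \cite{BBD} for the parabolic
Hitchin fibration, which has relative dimension $\dd$; see \cite[\S8]{OY16}.
\end{enumerate}

Two of these are phrased differently in the sources. In \cite{GMV}, the cell
$\sigma$ is labeled by the affine permutation with $u_j\mapsto j$, and
$d(\sigma)$ is its number of inversions of height less than $m$. In
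\cite{OY17}, the role of the $\pp_i$ is played by the K\"unneth components of
the Chern classes of a bundle $\mathcal E$ on $\J\times\mathbb P^1$, the
direct image of the universal sheaf under $x$. This bundle is a subsheaf of a
bundle $\mathcal E_0$ pulled back from $\mathbb P^1$, namely the direct image
of the structure sheaf of the normalization. The quotient is $V$, supported at
$x=0$. So $\ch(\mathcal E)=\ch(\mathcal E_0)-\ch(V)\otimes[\mathrm{pt}]$, and
those K\"unneth components are polynomials in the $\pp_i$.

On the cell $\sigma$ the gap is constant, equal to $c(\sigma)$. Thus
$\tJ_{\le r}$ and its complement are both paved by cells. It follows that
$H^{\mathrm{odd}}(\tJ)=0$, and that
\begin{equation}\label{eq:paving}
 H^*(\tJ)\twoheadrightarrow H^*(\tJ_{\le r}),\qquad
 \dim H^{2k}(\tJ_{\le r})=\#\{\sigma:d(\sigma)=k,\ c(\sigma)\le r\}.
\end{equation}

\subsection{Power sums and restriction}
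For a partition $\lambda$ with $\ell(\lambda)$ parts, put
$\pp_\lambda=\prod_i\pp_{\lambda_i}$. For $\alpha\in\Z_{\ge0}^n$, put
$\xi^\alpha=\prod_j\xi_j^{\alpha_j}$.

\begin{lem}\label{lem:surj}
For all $k,r\in\Z$, the restriction map
$\sfP_{\le k+r}H^{2k}(\tJ)\to H^{2k}(\tJ_{\le r})$ is onto.
\end{lem}

\begin{proof}
We may assume $r\ge0$, since otherwise $\tJ_{\le r}$ is empty. Compute the
equivariant Chern character of $S/xM$ from the chain
$S\supset M_0\supset\dots\supset M_n=xM$ and from the chain
$S\supset xS\supset xM$. Comparing the results gives
\[
 (e^{n\eps}-1)\ch^T(V)=\sum_{j=1}^n\bigl(e^{\xi_j^T}-e^{(j-1)\eps}\bigr).
\]
Multiply by the power series $\eps/(e^{n\eps}-1)$ and take the part of
cohomological degree $2i+2$. This expresses $\eps\,\pp_i^T$ as a homogeneous
polynomial of degree $i+1$ in $\eps$ and the $\xi_j^T$. Taking products and
applying (C), we get
\begin{equation}\label{eq:bound}
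 \pp_\lambda\xi^\alpha\in\sfP_{\le k+\ell(\lambda)}H^{2k}(\tJ)
 \qquad\text{when }|\lambda|+|\alpha|=k.
\end{equation}

By \eqref{eq:gap}, the locus $\tJ_{\le r}$ carries a bundle of rank $r$ with
fiber $\varpi^{\dd-r}S/M$. It differs from $V$ in $K$-theory by a trivial
bundle, so the $\pp_i$ restrict to the power sums of its $r$ Chern roots. By
(B) and \eqref{eq:paving}, $H^*(\tJ_{\le r})$ is spanned by symmetric
polynomials in these roots times monomials $\xi^\alpha$.

Symmetric polynomials in $r$ variables are spanned by the monomial symmetric
functions $\mm_\lambda$ with $\ell(\lambda)\le r$. Expanding the product
$\pp_\lambda$ gives a positive multiple of $\mm_\lambda$ plus terms
$\mm_\kappa$ with $\ell(\kappa)<\ell(\lambda)$. So the $\pp_\lambda$ with
$\ell(\lambda)\le r$ span them as well. Therefore $H^{2k}(\tJ_{\le r})$ is
spanned by the restrictions of the classes \eqref{eq:bound} with
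$\ell(\lambda)\le r$.
\end{proof}

\subsection{Averaging over the cells}
We write $\E$ for expectation and $\one$ for the indicator of an event.

\begin{lem}[Kac]\label{lem:kac}
Let $X_1,\dots,X_m$ be real random variables on a finite probability space,
with joint distribution invariant under permutations. Put $s_0=0$,
$s_l=X_1+\dots+X_l$ and $\rho=\#\{l:s_l<0\}$. Then
\[
 \E\bigl[\min(s_0,\dots,s_m)\bigr]=\E[X_1\rho].
\]
\end{lem}

\begin{proof}
Let $\mu_l=\min(s_0,\dots,s_l)$ and $\mu_l'=\min(s_1,\dots,s_l)-X_1$. If
$s_l\ge0$ then $\mu_l=\mu_{l-1}$, and if $s_l<0$ then $\mu_l=X_1+\mu_l'$. Thus
\[
 \mu_l-\mu_{l-1}=\one_{s_l<0}\,(X_1+\mu_l'-\mu_{l-1}).
\]
Replacing $(X_1,\dots,X_l)$ by $(X_2,\dots,X_l,X_1)$ fixes $s_l$ and turns
$\mu_{l-1}$ into $\mu_l'$. Hence
$\E[\mu_l-\mu_{l-1}]=\E[X_1\one_{s_l<0}]$. Now sum over $l=1,\dots,m$.
\end{proof}

\begin{lem}\label{lem:mean}
The average of $d+c$ over $\Sigma$ is $\dd$.
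\end{lem}

\begin{proof}
\emph{Step 1: the statistics in terms of generators.}
For a semimodule $\Delta$, let $B(\Delta)$ consist of the least element of
$\Delta$ in each of the $m$ residue classes modulo $m$. Since $\Delta_j$ is
stable under adding $m$, we have $u_j\in B(\Delta_{j-1})$. Every other class
has exactly one member between $u_j-m$ and $u_j$. That member lies in
$\Delta_j$ exactly when the element of $B(\Delta_{j-1})$ in its class is less
than $u_j$. Hence
\begin{equation}\label{eq:d}
 d_j=\#\{b\in B(\Delta_{j-1}):b<u_j\}.
\end{equation}
Counting gaps one class at a time gives
\begin{equation}\label{eq:c}
 c=\sum_{b\in B(\Delta_0)}\Bigl\lfloor\frac{b-\min\Delta_0}{m}\Bigr\rfloor
  =\frac1m\sum_{b\in B(\Delta_0)}(b-\min\Delta_0)-\frac{m-1}2 .
\end{equation}
The rotation
$(\Delta_0,\dots,\Delta_n)\mapsto(\Delta_1,\dots,\Delta_n,\Delta_1+n)$ permutes
$\Sigma$ and shifts the $d_j$ cyclically. So $\E[d]=n\,\E[d_1]$ for uniformly
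random $\sigma$.

\emph{Step 2: marked chains are words.}
A \emph{marking} of $\sigma$ is a choice of one of the $m$ elements of
$B(\Delta_0)$. We always translate a marked chain so that its mark is $0$. For
$0\le l\le m$, let $s_l\in B(\Delta_0)$ be the element congruent to $-ln$
modulo $m$. Then $s_0=s_m=0$, and $B(\Delta_0)=\{s_0,\dots,s_{m-1}\}$ because
$\gcd(m,n)=1$. Define a word $w\in\{1,\dots,m\}^n$ by
$u_j\equiv s_{w_j-1}\pmod m$, and let $n_l$ be the number of letters of $w$
equal to $l$.

In the class of $s_{l-1}$, the set $\Delta_0$ starts at $s_{l-1}$ and the set
$\Delta_n=\Delta_0+n$ starts at $s_l+n$. They differ there by $n_l$ deletions,
so
\begin{equation}\label{eq:walk}
 X_l:=s_l-s_{l-1}=m\,n_l-n .
\end{equation}

Every word $w$ comes from exactly one marked chain. Indeed, \eqref{eq:walk}
and $s_0=0$ determine integers $s_l\equiv-ln\pmod m$ with $s_m=0$. We must
take $\Delta_0=\bigcup_l(s_l+m\Z_{\ge0})$, and we must obtain $\Delta_j$ from
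$\Delta_{j-1}$ by deleting the least element congruent to $s_{w_j-1}$. These
sets are stable under adding $m$, and $\Delta_n=\Delta_0+n$ by
\eqref{eq:walk}. They are stable under adding $n$ because
$\Delta_j+n\subseteq\Delta_n\subseteq\Delta_j$.

\emph{Step 3: the average.}
Choose $w$ uniformly at random. By Step 2, this is the same as choosing
$\sigma$ uniformly and then marking it uniformly. The $X_l$ satisfy the
hypothesis of Lemma~\ref{lem:kac}, and $\rho$ is the number of elements of
$B(\Delta_0)$ below the mark. Averaging first over the $m$ markings of each
$\sigma$ gives
\[
 \E[\rho]=\frac{m-1}2,\qquad
 \E\bigl[\min_l s_l\bigr]=-\E[c]-\frac{m-1}2,\qquad
 \E[d_1]=m\,\E[\rho\,\one_{w_1=1}].
\]
The first holds because $\rho$ takes each of the values $0,\dots,m-1$ once.
The second is \eqref{eq:c}. For the third, $w_1=1$ exactly when the mark is
$u_1$, and then $\rho=d_1$ by \eqref{eq:d}.

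By \eqref{eq:walk}, $\rho$ does not depend on the order of the letters of $w$,
so $n\,\E[\rho\,\one_{w_1=1}]=\E[\rho\,n_1]$. Using Lemma~\ref{lem:kac}, we
conclude that
\[
 \E[d]=m\,\E[\rho\,n_1]=\E[\rho X_1]+n\,\E[\rho]
 =\E\bigl[\min_l s_l\bigr]+\frac{n(m-1)}2=\dd-\E[c].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:surj} and \eqref{eq:paving}, for all $k,p\in\Z$ we have
\begin{equation}\label{eq:ineq}
 \dim\sfP_{\le p}H^{2k}(\tJ)\ \ge\ \dim H^{2k}(\tJ_{\le p-k})
 =\#\{\sigma:d(\sigma)=k,\ d(\sigma)+c(\sigma)\le p\}.
\end{equation}
Fix an integer $L$ larger than every perverse degree and every value of $d+c$.
Sum \eqref{eq:ineq} over all $k$ and all $p<L$. The result is
\[
 \sum_a(L-a)\dim\gr^\sfP_aH^*(\tJ)\ \ge\
 \sum_{\sigma\in\Sigma}\bigl(L-d(\sigma)-c(\sigma)\bigr).
\]
Since $\dim H^*(\tJ)=|\Sigma|$, the left side equals $(L-\dd)|\Sigma|$ by (D).
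So does the right side, by Lemma~\ref{lem:mean}. Therefore every inequality
\eqref{eq:ineq} is an equality, and restriction maps
$\sfP_{\le k+j}H^{2k}(\tJ)$ isomorphically onto $H^{2k}(\tJ_{\le j})$. This
subspace is then a complement to the kernel $\sfQ^{>j}H^{2k}(\tJ)$, which
proves \eqref{eq:main} for $\tJ$.

For general $\nu$, let $\pi\colon\tJ\to\J^\nu$ be the projection. Springer
theory gives an action of $S_\nu$ on $R\pi_*\C$ whose invariant part is the
constant sheaf \cite[Proposition 2.6]{Hik}. Since
$\pi^{-1}(\J^\nu_{\le j})=\tJ_{\le j}$, the restriction
$H^*(\tJ)\to H^*(\tJ_{\le j})$ is $S_\nu$-equivariant, and its invariant part
is $H^*(\J^\nu)\to H^*(\J^\nu_{\le j})$. Thus $\sfQ$, like $\sfP$, is
$S_\nu$-stable and induces the corresponding filtration on $H^*(\J^\nu)$.
Taking invariants gives \eqref{eq:main} for $\J^\nu$.

Finally, put $I_j=\sfP_{\le k+j}\cap\sfQ^{>j-1}$ inside $H^{2k}(\J^\nu)$. The
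decompositions \eqref{eq:main} for $j-1$ and for $j$ give
\[
 \sfP_{\le k+j}=\sfP_{\le k+j-1}\oplus I_j,\qquad
 \sfQ^{>j-1}=I_j\oplus\sfQ^{>j}.
\]
So $I_j$ projects isomorphically onto both graded pieces.
\end{proof}

The identity of characters that \cite{Kiv} takes from the shuffle theorem now
follows.

\begin{cor}
We have
\[
 \sum_{\sigma\in\Sigma}z^{d(\sigma)+c(\sigma)}
 =\sum_pz^p\dim\gr^\sfP_pH^*(\tJ)=(1+z+\dots+z^{m-1})^{n-1}.
\]
\end{cor}

\begin{proof}
The first equality holds because \eqref{eq:ineq} is an equality. For the
second, $\gr^\sfP H^*(\tJ)$ is the finite-dimensional simple module of the
rational Cherednik algebra at $m/n$ \cite{OY16}, and the right side is its
graded dimension \cite{BEG}.
\end{proof}

\begin{ex}[Full flags for $y^2=x^3$]
Here $n=2$, $m=3$ and $\dd=1$. There are three chains, each with three
markings.
\begin{center}\small
\begin{tabular}{@{}lcccll@{}}\toprule
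$\Delta_0$ & $(u_1,u_2)$ & $d$ & $c$ & words $w$ & $(s_1,s_2)$ for each word\\
\midrule
$\{0,1,2,\dots\}$ & $(0,1)$ & $0$ & $0$ & $12,\ 31,\ 23$
  & $(1,2),\ (1,-1),\ (-2,-1)$\\
$\{0,1,2,\dots\}$ & $(1,0)$ & $1$ & $0$ & $21,\ 13,\ 32$
  & $(1,2),\ (1,-1),\ (-2,-1)$\\
$\{0,2,3,\dots\}$ & $(0,3)$ & $1$ & $1$ & $11,\ 22,\ 33$
  & $(4,2),\ (-2,2),\ (-2,-4)$\\
\bottomrule
\end{tabular}
\end{center}
Over the nine words, both $\min_ls_l$ and $X_1\rho$ sum to $-12$, in agreement
with Lemma~\ref{lem:kac}. The values of $d+c$ are $0,1,2$, with mean $\dd$.

The locus $\tJ_{\le0}$ is the projective line of flags with $M=\varpi S$. The
class $\xi_1$ is nonzero on this line, while $V$ is trivial on it. In degree
$2$ the theorem reads
\[
 H^2(\tJ)=\sfP_{\le1}H^2(\tJ)\oplus\sfQ^{>0}H^2(\tJ)=\C\,\xi_1\oplus\C\,\pp_1.
\]
\end{ex}

\end{document}
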